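\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{hip}[teo]{Hypothesis}
\newtheorem*{main}{Main Theorem}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\IDer}{IDer}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Leap}{Leaps}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ob}{ob}
\newcommand{\Id}{\mathrm{Id}}

\title{A short proof of base change for $m$-integrable derivations\\
in the sense of Hasse-Schmidt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tirado Hern\'andez proved that the modules of $m$-integrable derivations of a
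finitely generated algebra commute with polynomial extensions of the base ring
and with separable extensions of a base field. We give a short proof. In the
polynomial case we factor a Hasse-Schmidt derivation according to the slopes of
its monomials. In the separable case we specialize it to the separable closure
and average over the Galois group.

\smallskip
Keywords: Hasse-Schmidt derivation, Integrability, Base change, Galois descent.

MSC 2020: 13N15.
\end{abstract}

\begin{center} INTRODUCTION \end{center}

Given a ring $k$ and a $k$-algebra $A$, a Hasse-Schmidt derivation of length $m$
is a $k[\mu]$-algebra automorphism of $A[\mu]/(\mu^{m+1})$ of the form
$\Id+D_1\mu+\cdots+D_m\mu^m$ (see \cite{H-S} and \cite[\S27]{Ma}). The
derivations $D_1$ that arise in this way are called {\em $m$-integrable}, and
they form an $A$-module $\IDer_k(A;m)$ (see \cite{Na}). These modules decrease
as $m$ grows. The integers $m>1$ with $\IDer_k(A;m-1)\neq\IDer_k(A;m)$ are the
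{\em leaps} of $A$, and their set is written $\Leap_k(A)$.

A ring extension $k\to L$ gives an $L$-algebra $A_L=L\otimes_kA$ and, by
extension of scalars, an $A_L$-linear map
$$
\Phi^{L,A}_m:L\otimes_k\IDer_k(A;m)\longrightarrow\IDer_L(A_L;m).
$$
Our aim is a simple proof of the following result of Tirado Hern\'andez
\cite[Cor.~3.19 and 3.29]{Ti2}.

\begin{main}
Let $A$ be a finitely generated $k$-algebra. Suppose that either
\begin{itemize}
\item[(a)] $k$ is any ring and $L$ is a polynomial ring over $k$ in any set of
variables, or
\item[(b)] $k$ is a field and $L\supseteq k$ is a separable $k$-algebra.
\end{itemize}
Then $\Phi^{L,A}_m$ is an isomorphism for every integer $m\geq1$, and
$\Leap_k(A)=\Leap_L(A_L)$.
\end{main}

The proof in \cite{Ti2} chooses a presentation $A=R/I$ and decomposes
Hasse-Schmidt derivations of $R_L$, recording how far each factor preserves $I$.
Case (b) also relies on a decomposition in characteristic $p$
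\cite[Prop.~2.9]{Ti2} and on Theorems 3.14 and 4.1 of \cite{Ti1}, the second of
which says that leaps are powers of $p$. We know of no other proof of (b).

We need neither a presentation nor any of these results. For (a) we split off
the terms of least slope and repeat. This step is due to Narv\'aez Macarro and
Tirado Hern\'andez \cite[Prop.~3.1 and Th.~3.2]{NT}, who used it for
multivariate Hasse-Schmidt derivations. We prove the version we need, with the
lexicographic order on slopes in place of their recursive ordering of rays. The
main simplification concerns (b). Evaluation at points reduces it to descent
from the separable closure of $k$. There we make an integral Galois invariant,
one component at a time, by means of an element of trace one, as in the
classical proof of the additive form of Hilbert's Theorem 90. The only result
quoted, apart from basic Galois theory, is the density of separable points on a
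geometrically reduced scheme of finite type.

Section 1 fixes the notation, and section 2 contains the decomposition by
slopes. Cases (a) and (b) are proved in \S\ref{s:pol} and \S\ref{s:sep}, which
completes the proof of the Main Theorem. In \cite[Th.~3.27]{Ti2}, case (b) is
also given in an axiomatic form, for certain free extensions of a ring of
characteristic $p$. We recover that form in \S\ref{s:free} by reducing it to
(a). That subsection is not used for the Main Theorem.

\begin{center}
Rings other than endomorphism rings are commutative, and all lengths are finite.
\end{center}

\section{Hasse-Schmidt derivations}

We fix a ring $k$ and a finitely generated $k$-algebra $A$. Tensor products are
taken over $k$, and $A_S=S\otimes A$ for any $k$-algebra $S$.

For $m\geq0$, let $G_m(S)=\HS_S(A_S;m)$ be the group of Hasse-Schmidt
derivations (HS-derivations) of $A_S$ over $S$ of length $m$. Its elements are
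the series
$$
D=\Id+D_1\mu+\cdots+D_m\mu^m\in\End_S(A_S)[\mu]/(\mu^{m+1})
$$
that satisfy the Leibniz rule $D(xy)=D(x)D(y)$ in $A_S[\mu]/(\mu^{m+1})$. It
suffices to check this rule for $x,y\in A$. The group law is the product of
series. In particular, for $D,F\in G_m(S)$ and $1\leq n\leq m$,
\begin{equation}\label{eq:add}
F\equiv\Id \pmod{\mu^n}\quad\Longrightarrow\quad
DF\equiv D+F_n\mu^n\pmod{\mu^{n+1}}.
\end{equation}

A $k$-algebra map $f:S\to S'$ induces a map $f_*:G_m(S)\to G_m(S')$. For
$c\in S$ and $n\geq 1$, the substitution $\mu\mapsto c\mu^n$ induces a map
$$
G_{\lfloor m/n\rfloor}(S)\longrightarrow G_m(S),\qquad
E\longmapsto E[c\mu^n]:=\sum_{j}c^jE_j\mu^{nj}.
$$
Both maps extend the scalars of an automorphism, so both are group
homomorphisms. We also write $E[c\mu^n]$ for $E\in G_{\lfloor m/n\rfloor}(k)$,
after extending $E$ to $S$. Formula (\ref{eq:add}) and the substitutions
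$\mu\mapsto c\mu$ show that $\IDer_S(A_S;m)=\{D_1\mid D\in G_m(S)\}$ is an
$S$-module.

\begin{lem}\label{finite}
Let $S$ be a $k$-algebra that is free as a $k$-module. The natural ring map
$S\otimes\End_k(A)\to\End_S(A_S)$ is injective, and its image contains the
components of every $D\in G_m(S)$. It identifies $S\otimes\Der_k(A)$ with
$\Der_S(A_S)$.
\end{lem}

\begin{proof}
Let $(a_i)$ be a basis of $S$, so that $A_S=\bigoplus_i a_i\otimes A$ as an
$A$-module. For $u\in\End_S(A_S)$ there are unique $u_i\in\End_k(A)$ with
$u(x)=\sum_i a_i\otimes u_i(x)$ for all $x\in A$. This proves injectivity, and
shows that $u$ is in the image if almost all $u_i$ vanish.

Let $x_1,\ldots,x_d$ generate $A$. By the Leibniz rule, $D_n$ sends each
monomial in the $x_j$ to an $A$-linear combination of products of at most $n$ of
the elements $D_h(x_j)$, $1\leq h\leq n$. These finitely many products involve
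only finitely many $a_i$, so $D_n$ is in the image. For $m=1$ this applies to
any derivation $u$, and comparing the coefficients of $a_i$ in
$u(xy)=xu(y)+yu(x)$ shows that each $u_i$ is a derivation.
\end{proof}

We regard the map of the lemma as an inclusion. When $S$ and $S'$ are free,
$f_*$ acts on components as $f\otimes\Id$.

\begin{lem}\label{reduction}
Let $k\to L$ be a ring extension with $L$ free over $k$. Suppose that
\begin{equation}\label{eq:goal}
D_1\in L\otimes\IDer_k(A;m)\qquad\text{for all $m\geq1$ and all $D\in G_m(L)$.}
\end{equation}
Then every $\Phi^{L,A}_m$ is an isomorphism and $\Leap_k(A)=\Leap_L(A_L)$.
\end{lem}

\begin{proof}
The map $\Phi^{L,A}_m$ is injective by Lemma \ref{finite} and the flatness of
$L$, and it is surjective by (\ref{eq:goal}). Therefore
$$
\IDer_L(A_L;m-1)/\IDer_L(A_L;m)\cong
L\otimes\bigl(\IDer_k(A;m-1)/\IDer_k(A;m)\bigr)
$$
for $m>1$. As $L$ is faithfully flat, the leaps agree.
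\end{proof}

\section{A decomposition of HS-derivations over polynomial rings}

In this section $P=k[t_i\mid i\in\mathcal I]$ is a polynomial ring in any set of
variables.

\begin{teo}[{cf. \cite[Th.~3.18]{Ti2} and \cite[Th.~3.2]{NT}}]\label{slopes}
Every $D\in G_m(P)$ is a finite product of elements $E[t^\alpha\mu^n]$, where
$t^\alpha$ is a monomial, $1\leq n\leq m$ and $E\in G_{\lfloor m/n\rfloor}(k)$.
\end{teo}

\begin{proof}
By Lemma \ref{finite}, $D$ is a finite sum
$\Id+\sum D_{\alpha,n}t^\alpha\mu^n$ with $1\leq n\leq m$ and
$D_{\alpha,n}\in\End_k(A)$. Let $t_1,\ldots,t_r$ be the variables that occur.
We call $\alpha/n\in\Q^r$ the {\em slope} of $t^\alpha\mu^n$. The slopes of $D$
are those of its nonzero terms other than $\Id$. For $N$ large, they belong to
the finite set
$$
\Sigma=\{\alpha/n\mid\alpha\in\N^r,\ 1\leq n\leq m\}\cap[0,N]^r,
$$
which we order lexicographically. The slope $(\alpha+\alpha')/(n+n')$ of a
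product of two monomials is a mean of $\alpha/n$ and $\alpha'/n'$ with positive
weights. So, working modulo $\mu^{m+1}$, we have:
\begin{itemize}
\item[$(*)$] If two monomials have slopes in $\Sigma$ that are $\geq\lambda$,
then so has their product. The product has slope $\lambda$ only if both factors
do.
\end{itemize}

Suppose $D\neq\Id$, and let $\lambda$ be its least slope. Write
$\lambda=\alpha/n$ with $\alpha\in\N^r$ and $n\geq1$ minimal. The monomials of
slope $\lambda$ are then the positive powers of $t^\alpha\mu^n$. Put $E_0=\Id$
and $E_j=D_{j\alpha,jn}$ for $1\leq j\leq\lfloor m/n\rfloor$. For $x,y\in A$,
take the coefficient of $(t^\alpha\mu^n)^j$ in $D(xy)=D(x)D(y)$. By $(*)$ we get
$$
E_j(xy)=\sum_{i=0}^jE_i(x)E_{j-i}(y),
$$
so $E\in G_{\lfloor m/n\rfloor}(k)$.

Let $F=E[t^\alpha\mu^n]$. All terms of $D-F$ have slopes in $\Sigma$ greater
than $\lambda$, and $F^{-1}=E^{-1}[t^\alpha\mu^n]$ has no slope other than
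$\lambda$. By $(*)$, all slopes of
$$
F^{-1}D=\Id+F^{-1}(D-F)
$$
are in $\Sigma$ and greater than $\lambda$. We repeat the argument with
$F^{-1}D$ and the same set $\Sigma$. After at most $\#\Sigma$ steps we reach
$\Id$.
\end{proof}

\section{Base change}

In every case below, $L$ is free over $k$. By Lemma \ref{reduction}, we only
have to check (\ref{eq:goal}).

\subsection{Polynomial extensions}\label{s:pol}

\begin{cor}\label{pol}
Let $L$ be a polynomial ring over $k$ in any set of variables. Then
$\Phi^{L,A}_m$ is an isomorphism for all $m\geq1$, and
$\Leap_k(A)=\Leap_L(A_L)$.
\end{cor}

\begin{proof}
Factor $D\in G_m(L)$ as in Theorem \ref{slopes}. By (\ref{eq:add}), $D_1$ is the
sum of the $t^\alpha E_1$ over the factors with $n=1$. For these factors
$E\in G_m(k)$, so $E_1\in\IDer_k(A;m)$.
\end{proof}

\subsection{Separable extensions}\label{s:sep}

Here $k$ is a field, $K$ is a separable closure of $k$, and $\Gamma=\Gal(K/k)$.
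The group $\Gamma$ acts on $K\otimes\End_k(A)$ through the first factor, and the
invariants are $\End_k(A)$. It acts on $G_m(K)$ by $\sigma(D)=\sigma_*D$, that
is, componentwise.

\begin{prop}\label{descent}
If $\delta\in\Der_k(A)$ belongs to $\IDer_K(A_K;m)$, then
$\delta\in\IDer_k(A;m)$.
\end{prop}

\begin{proof}
Take $D\in G_m(K)$ with $D_1=\delta$. Suppose that $D_1,\ldots,D_{n-1}$ are
$\Gamma$-invariant, where $2\leq n\leq m$. We shall make $D_n$ invariant without
changing the earlier components. Doing this for $n=2,\ldots,m$ gives an integral
of $\delta$ with all components in $\End_k(A)$, which is an element of $G_m(k)$.

Choose a finite Galois extension $K'\subseteq K$ of $k$ with
$D_n\in K'\otimes\End_k(A)$. Let $\sigma_1,\ldots,\sigma_r\in\Gamma$ represent
the elements of $\Gal(K'/k)$, and choose $b\in K'$ with trace
$\sum_j\sigma_j(b)=1$. Write $n=qn'$, where $n'$ is invertible in $k$ and $q$ is
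a power of the characteristic ($q=1$ in characteristic zero). As $K$ is
separably closed, there are $c_j\in K$ with $c_j^{n'}=\sigma_j(b)$. Then
$$
c_j^n=\sigma_j(b^q)\qquad\text{and}\qquad
\sum_jc_j^n=\Bigl(\sum_j\sigma_j(b)\Bigr)^q=1.
$$
Since $\sigma_j(D)\equiv D\pmod{\mu^n}$, we have
$$
F^{(j)}:=D^{-1}\sigma_j(D)\equiv\Id+\bigl(\sigma_j(D_n)-D_n\bigr)\mu^n
\pmod{\mu^{n+1}}.
$$
Put $D'=D\,F^{(1)}[c_1\mu]\cdots F^{(r)}[c_r\mu]\in G_m(K)$. By (\ref{eq:add}),
$D'\equiv D\pmod{\mu^n}$ and
$$
D'_n=D_n+\sum_jc_j^n\bigl(\sigma_j(D_n)-D_n\bigr)=\sum_j\sigma_j(b^qD_n).
$$
This is the trace of an element of $K'\otimes\End_k(A)$, so it is
$\Gamma$-invariant.
\end{proof}

An algebra over a field is {\em separable}, or geometrically reduced, if it is
reduced after every extension of that field. A geometrically reduced scheme of
finite type over a field has a dense smooth open subscheme, and in a smooth
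scheme the closed points with separable residue field are dense
\cite[Tags 056V and 056U]{St}. Over the separably closed field $K$, these
standard facts give the following statement.

\begin{prop}\label{points}
Let $B$ be a finitely generated separable $K$-algebra. The $K$-rational points
are dense in $\Spec B$. Hence, $B$ being reduced, an element killed by every
$K$-algebra map $B\to K$ is zero.
\end{prop}

\begin{teo}\label{sep}
Let $L\supseteq k$ be a separable $k$-algebra. Then $\Phi^{L,A}_m$ is an
isomorphism for all $m\geq1$, and $\Leap_k(A)=\Leap_L(A_L)$.
\end{teo}

\begin{proof}
Let $D\in G_m(L)$. By Lemma \ref{finite}, its components lie in
$S\otimes\End_k(A)$ for some finitely generated subalgebra $S\subseteq L$. Since
$k$ is a field, $S$ is separable and $A_S\subseteq A_L$, so $D\in G_m(S)$. Write
$D_1=\sum_{i=1}^ra_i\delta_i$, with $\delta_i\in\Der_k(A)$ and
$a_1,\ldots,a_r\in S$ linearly independent over $k$. For every $k$-algebra map
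$f:S\to K$,
$$
\sum_if(a_i)\delta_i=(f_*D)_1\in\IDer_K(A_K;m).
$$
As $f$ varies, the vectors $(f(a_1),\ldots,f(a_r))$ span $K^r$. Otherwise some
nonzero element $\sum_i\lambda_i\otimes a_i$ of $K\otimes S$ would be killed by
every $K$-algebra map $K\otimes S\to K$, contrary to Proposition \ref{points}.
Hence the $K$-vector space $\IDer_K(A_K;m)$ contains each $\delta_i$. By
Proposition \ref{descent}, $\delta_i\in\IDer_k(A;m)$, and (\ref{eq:goal})
follows.
\end{proof}

Corollary \ref{pol} and Theorem \ref{sep} together are the Main Theorem.

\subsection{Free extensions in characteristic $p$}\label{s:free}

We end with the axiomatic form \cite[Th.~3.27]{Ti2}, in which $k$ need not be a
field. This subsection is independent of \S\ref{s:sep}. From now on
$\mathbb F_p\subseteq k$, and $k\to L$ is a ring extension with the following
property.

\begin{hip}\label{H}
There is a $k$-basis $(a_i)$ of $L$ such that every finite subfamily of
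$(a_i^p)$ is part of a $k$-basis of $L$.
\end{hip}

This follows from \cite[Hypothesis 3.22]{Ti2}, under which $L$ is free, $p$-th
powers of independent elements are independent, and finite independent sets
extend to bases. We shall lift HS-derivations from $L$ to a polynomial ring. For
this we use Gerstenhaber's obstruction class (\cite{Ge}, see also \cite{BR}),
whose construction we now recall.

For a $k$-module $M$, let $T(M)$ be the module of $k$-bilinear maps
$A\times A\to M\otimes A$, modulo the maps $(x,y)\mapsto xu(y)+yu(x)-u(xy)$ with
$u:A\to M\otimes A$ linear over $k$. A $k$-linear map $f:M\to M'$ induces
$f_*:T(M)\to T(M')$. For $c\in M$ and $\theta\in T(k)$, tensoring with $c$ gives
a class $c\theta\in T(M)$, and $f_*(c\theta)=f(c)\theta$.

Let $m\geq 1$ and $D\in G_{m-1}(S)$. Put $U=D+u\mu^m$, with any
$u\in\End_S(A_S)$. Modulo $\mu^{m+1}$ we have
$U(x)U(y)-U(xy)=\omega_U(x,y)\mu^m$, where
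$$
\omega_U(x,y)=\sum_{0<i<m}D_i(x)D_{m-i}(y)+xu(y)+yu(x)-u(xy).
$$
Let $\ob_m(D)\in T(S)$ be the class of $\omega_U$ on $A\times A$. It does not
depend on $u$, it commutes with $k$-algebra maps $S\to S'$, and it vanishes if
and only if $D$ extends to an element of $G_m(S)$. For two such series $U$ and
$V$,
$$
UV(x)\,UV(y)=U\bigl(V(x)V(y)\bigr)+\omega_U(x,y)\mu^m
=UV(xy)+(\omega_U+\omega_V)(x,y)\mu^m,
$$
so $\ob_m$ is a group homomorphism. For $c\in S$ and
$E\in G_{\lfloor(m-1)/n\rfloor}(k)$, the formula for $\omega_U$ gives
\begin{equation}\label{eq:ob}
\ob_m\bigl(E[c\mu^n]\bigr)=
\begin{cases}
c^d\ob_d(E)&\text{if }m=nd,\\
0&\text{if }n\nmid m.
\end{cases}
\end{equation}
Let $O_d$ be the subgroup $\ob_d(G_{d-1}(k))$ of $T(k)$. Taking $c=1$ in
(\ref{eq:ob}) shows that $O_e\subseteq O_d$ when $e\mid d$.

\begin{lem}\label{obP}
Let $P$ be a polynomial ring over $k$ and $D\in G_{m-1}(P)$. Then $\ob_m(D)$ is
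a finite sum of terms $c^q\theta$, where $c\in P$, $q$ is a power of $p$
dividing $m$, and $\theta\in O_q$.
\end{lem}

\begin{proof}
By Theorem \ref{slopes} and (\ref{eq:ob}), $\ob_m(D)$ is a sum of terms
$(t^\alpha)^d\theta$ with $d\mid m$ and $\theta\in O_d$. Let $q$ be the largest
power of $p$ dividing $d$. Since $(t^\alpha)^d$ is a $q$-th power, it suffices
to prove $O_d\subseteq O_q$.

Let $\theta=\ob_d(E)$, and apply the first sentence of this proof to
$E[(1+t)\mu]\in G_{d-1}(k[t])$. It shows that $(1+t)^d\theta$ is a sum of terms
$t^{ae}\theta'$ with $a\in\N$ and $\theta'\in O_e$. Now apply the linear map
$k[t]\to k$ that takes the coefficient of $t^q$. As $(1+t)^d=(1+t^q)^{d/q}$, we
obtain $(d/q)\theta\in\sum_{e\mid q}O_e=O_q$. The integer $d/q$ is invertible
modulo $p$, so $\theta\in O_q$.
\end{proof}

Over an algebraically closed field, the equality $O_d=O_q$ appears in
\cite[Prop.~2.9]{Mi}, and \cite[\S4]{Mi} cancels obstructions with factors
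$E[c\mu^n]$, as we do next. The sections $s_j$ below play the role of the
successive bases in \cite[Th.~3.26]{Ti2}.

\begin{teo}\label{lift}
Assume Hypothesis \ref{H}. Let $\pi:P\to L$ be a surjective $k$-algebra map,
with $P$ a polynomial ring over $k$. Then $\pi_*:G_m(P)\to G_m(L)$ is surjective
for all $m\geq0$.
\end{teo}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $D\in G_m(L)$, and
lift its truncation $\overline D\in G_{m-1}(L)$ to $D'\in G_{m-1}(P)$. By Lemma
\ref{obP},
$$
\ob_m(D')=\sum_hc_h^{q_h}\theta_h,\qquad\text{with }c_h\in P,\quad
q_h=p^{e_h}\mid m,\quad\theta_h=\ob_{q_h}(E^{(h)}),\quad E^{(h)}\in G_{q_h-1}(k).
$$
Put $v_h=\pi(c_h)$. Since $\overline D$ extends to $D$, we have
$\sum_hv_h^{q_h}\theta_h=\ob_m(\overline D)=0$.

Fix $e\geq e_h$ for all $h$. Choose elements $a_1,\ldots,a_r$ of the given basis
whose span $W$ contains all $v_h^{p^j}$ with $0\leq j\leq e$. We construct
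$k$-linear sections $s_e,\ldots,s_0:L\to P$ of $\pi$, starting from an arbitrary
$s_e$. Given $s_j$, complete $a_1^p,\ldots,a_r^p$ to a basis, put
$s_{j-1}(a_i^p)=s_j(a_i)^p$, and lift the other basis elements arbitrarily. Then
$s_{j-1}(w^p)=s_j(w)^p$ for all $w\in W$. So the elements $b_h=s_{e_h}(v_h)$
satisfy $\pi(b_h)=v_h$ and $b_h^{q_h}=s_0(v_h^{q_h})$. Define
$$
D''=D'\prod_hE^{(h)}\bigl[(b_h-c_h)\mu^{m/q_h}\bigr]\in G_{m-1}(P),
$$
with the factors in any order. This is still a lift of $\overline D$, because
$\pi(b_h-c_h)=0$. By (\ref{eq:ob}),
$$
\ob_m(D'')=\sum_h\bigl(c_h^{q_h}+(b_h-c_h)^{q_h}\bigr)\theta_h
=\sum_hb_h^{q_h}\theta_h=(s_0)_*\Bigl(\sum_hv_h^{q_h}\theta_h\Bigr)=0.
$$
Hence $D''$ extends to some $F\in G_m(P)$, and
$(\pi_*F)^{-1}D=\Id+\delta\mu^m$ with $\delta\in\Der_L(A_L)$. By Lemma
\ref{finite}, $\delta$ lifts to some $\delta'\in P\otimes\Der_k(A)$. Then
$F\cdot(\Id+\delta'\mu^m)\in G_m(P)$ is a lift of $D$.
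\end{proof}

\begin{cor}
Under Hypothesis \ref{H}, $\Phi^{L,A}_m$ is an isomorphism for all $m\geq1$, and
$\Leap_k(A)=\Leap_L(A_L)$.
\end{cor}

\begin{proof}
Choose $\pi:P\to L$ as in Theorem \ref{lift}, and lift $D\in G_m(L)$ to
$F\in G_m(P)$. By Corollary \ref{pol}, $F_1\in P\otimes\IDer_k(A;m)$. Applying
$\pi\otimes\Id$ gives (\ref{eq:goal}).
\end{proof}

\begin{thebibliography}{H-S}

\bibitem[BR]{BR} B. Briggs, L. Rubio y Degrassi, {\em On the Lie algebra
structure of integrable derivations}, arXiv:2205.01660.

\bibitem[Ge]{Ge} M. Gerstenhaber, {\em On the deformation of rings and algebras:
III}, Ann. of Math. (2) 88 (1968), 1--34.

\bibitem[H-S]{H-S} H. Hasse, F. K. Schmidt, {\em Noch eine Begr\"undung der
Theorie der h\"oheren Differentialquotienten in einem algebraischen
Funktionenk\"orper einer Unbestimmten}, J. Reine Angew. Math. 177 (1937),
215--237.

\bibitem[Ma]{Ma} H. Matsumura, {\em Commutative Ring Theory}, Cambridge
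University Press, 1986.

\bibitem[Mi]{Mi} T. Miyamoto, {\em Finiteness of leaps of modules of integrable
derivations of algebras of finite type}, arXiv:2512.00690.

\bibitem[Na]{Na} L. Narv\'aez Macarro, {\em On the modules of $m$-integrable
derivations in non-zero characteristic}, arXiv:1106.1391.

\bibitem[NT]{NT} L. Narv\'aez Macarro, M. P. Tirado Hern\'andez, {\em On the
bracket of integrable derivations}, arXiv:1912.11635.

\bibitem[St]{St} The Stacks Project Authors, {\em The Stacks Project},
\texttt{https://stacks.math.columbia.edu}.

\bibitem[Ti1]{Ti1} M. P. Tirado Hern\'andez, {\em Leaps of modules of integrable
derivations in the sense of Hasse-Schmidt}, arXiv:1901.03580.

\bibitem[Ti2]{Ti2} M. P. Tirado Hern\'andez, {\em On the behavior of modules of
$m$-integrable derivations in the sense of Hasse-Schmidt under base change},
arXiv:1905.01704.

\end{thebibliography}

\end{document}
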